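\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\vt{\vartheta}
\newcommand\ls{\lesssim}
\newcommand\gs{\gtrsim}
\newcommand\mc{\mathcal}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp local equilibrium for exclusion with long jumps]{Sharp local equilibrium for the boundary driven exclusion process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the symmetric exclusion process on $N-1$ sites with jump rates proportional to $|z|^{-1-\gamma}$, coupled to infinitely extended reservoirs of strength $\kappa N^{-\theta}$. For all $\gamma\in(0,2)$ and $\theta\in\mathbb R$ we strengthen its hydrodynamic limit to a statement on the law of the whole configuration, allowing deterministic initial data. For $0\le\theta\le\max(0,\gamma-1)$, the relative entropy with respect to local equilibrium converges, without normalization, to a limit given by a Carleman--Fredholm determinant, and we find the probability of a typical configuration up to a factor $1+o(1)$. For larger $\theta$ the same holds conditionally on the number of particles. For $\theta<0$ the worst-case entropy has exact order $N^{\min(-\theta/\gamma,\,1+2\gamma+2\theta)}$. We also treat the stationary state.
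\end{abstract}
\maketitle

\section{Introduction}

Fractional diffusion equations in bounded domains describe anomalous transport between reservoirs. Their derivation from a particle system rests on the idea of local equilibrium: the state of the system should resemble a product measure with a slowly varying density. A hydrodynamic limit confirms this only for spatial averages. It does not say how far the law of the system is from the product measure, nor what the discrepancy consists of.

We answer these questions for the exclusion process with jump law $p(z)\sim|z|^{-1-\gamma}$ and reservoirs of strength $\kappa N^{-\theta}$. Bernardin, Gon\c calves and Jim\'enez-Oviedo \cite{BGJ} proved the law of large numbers for its empirical measure when $\gamma\in(1,2)$ and $\theta\le0$. Bernardin, Cardoso, Gon\c calves and Scotta \cite{BCGS} extended it to $\gamma\in(0,2)$ and $\theta\in\mathbb R$, except for $(\gamma,\theta)=(1,0)$.

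Our main object is the relative entropy $H$ of the law at a positive macroscopic time with respect to the product of its marginals. Put $\theta_c=\max(0,\gamma-1)$. For deterministic initial configurations we find three behaviours.
\begin{itemize}
\item If $0\le\theta\le\theta_c$, then $H$ converges to $-\frac12\log\det_2(I-K_t)$, with an operator $K_t$ computed from the hydrodynamic equation. The logarithm of the density is asymptotically an explicit quadratic form in the occupation variables.
\item If $\theta>\theta_c$, then $H$ grows logarithmically. The divergence is due only to the total number of particles, and the previous statement holds after conditioning on it.
\item If $\theta<0$, the largest value of $H$ has order $N^{\min(-\theta/\gamma,\,1+2\gamma+2\theta)}$. Here we determine the order but not the constant.
\end{itemize}

Relative entropy was introduced in hydrodynamics by Yau \cite{Yau}. Bounds of order one for diffusive one-dimensional systems were obtained by Jara and Menezes \cite{JM}; see also \cite{GJMM}. The determinant was predicted by Derrida, Lebowitz and Speer \cite{DLS}, through a formal expansion, for the stationary state of the nearest-neighbour model. For that model, Bodineau and Dagallier \cite{BD} proved entropy estimates with respect to product measures tilted by a quadratic form, and explained how to recover the formula of \cite{DLS} from them.

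Two obstacles appear in our setting. The initial entropy is of order $N$. Moreover, the profile is singular at the boundary, so the entropy production in Yau's method cannot be expected to stay bounded. We therefore compare the process with a copy of itself restarted from local equilibrium, and control that copy through the strongly Rayleigh property of Borcea, Br\"and\'en and Liggett \cite{BBL}. The monotonicity and convexity of logarithmic derivatives used there are familiar from \cite{MSS}, and revealing coordinates one at a time is in the spirit of \cite{CE}. Central limit theorems for strongly Rayleigh vectors are in \cite{GLP,MS}; we prove the local version that we need.

Section \ref{s2} contains the definitions and the results. Sections \ref{s3}, \ref{s4} and \ref{s5} treat the case $\theta\ge0$, the case $\theta<0$ and the stationary state, in this order. Three inequalities which do not involve the dynamics are proved in Section \ref{s6}.

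\section{Statement of results}\label{s2}

\subsection{The model}
Fix $\gamma\in(0,2)$, $\kappa>0$, $\theta\in\mathbb R$ and $\alpha,\beta\in(0,1)$. Let $n=N-1$, $\Lambda_N=\{1,\dots,n\}$, $\Omega_N=\{0,1\}^{\Lambda_N}$ and $|\eta|=\sum_x\eta_x$. Let $p(z)=c_\gamma|z|^{-1-\gamma}\mathbf 1_{z\neq0}$ be a probability on $\mathbb Z$, and set
\[
\Theta=N^{\gamma+\min(\theta,0)},\quad c_{xy}=\Theta p(x-y),\quad k^-(x)=\kappa N^{-\theta}\Theta\sum_{z\ge x}p(z),\quad k^+(x)=k^-(N-x).
\]
Each pair $\{x,y\}\subset\Lambda_N$ exchanges its occupation variables at rate $c_{xy}$. Each $\eta_x$ is resampled with density $\alpha$ at rate $k^-(x)$, and with density $\beta$ at rate $k^+(x)$. This is the process of \cite{BGJ,BCGS} in its hydrodynamic time scale. We put $k=k^-+k^+$, $R_N=\sum_xk(x)$ and $D(x)=\min(x,N-x)$.

Let $\mu^N_t$ be the law at time $t$ and $\rho^N_t(x)$ the mean of $\eta_x$. Let $\nu^N_t$ be the product measure with marginals $\rho^N_t$. Then
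\begin{equation}\label{prof}
\partial_t\rho^N_t=\mc L_N\rho^N_t+k^-(\alpha-\rho^N_t)+k^+(\beta-\rho^N_t),\qquad \mc L_Nf(x)=\sum_{y\in\Lambda_N}c_{xy}(f(y)-f(x)).
\end{equation}
Write $\mc A_N=\mc L_N-k$, $S^N_t=e^{t\mc L_N}$ and $P^N_t=e^{t\mc A_N}$. If $\bar\rho^N$ is the stationary solution of \eqref{prof}, then $\rho^N_t=\bar\rho^N+P^N_t(\rho^N_0-\bar\rho^N)$.

A function on $\Lambda_N$ is identified with a step function on the cells $I_x=(\frac{x-1}n,\frac xn]$. The symbols $\la\cdot,\cdot\ra$, $\|\cdot\|$ and $\|\cdot\|_q$ refer to $L^2([0,1])$ and $L^q([0,1])$. A matrix $a$ is identified with the operator of kernel $na(x,y)$, and $\|a\|_q$ is the $L^q$ norm of this kernel. Thus $\|a\|_2^2=\sum a(x,y)^2$, and $a1$ is the vector of row sums. We write $\ls$ for an inequality up to a constant independent of $N$, valid for large $N$.

\subsection{Hydrodynamic equations}
Let $\theta\ge0$. Put $r^-(u)=r^+(1-u)=c_\gamma\gamma^{-1}u^{-\gamma}$ and $m=\sum_{z\ge1}zp(z)$. On $L^2$ define
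\[
\mc F(f)=\frac{c_\gamma}2\iint_{[0,1]^2}\frac{(f(u)-f(v))^2}{|u-v|^{1+\gamma}}\,du\,dv+\mc B(f),
\]
where, if the double integral is finite,
\[
\mc B(f)=\begin{cases}
\kappa\la r^-,(f-\alpha)^2\ra+\kappa\la r^+,(f-\beta)^2\ra,&\theta=0,\\
0\text{ if }(f(0),f(1))=(\alpha,\beta),\text{ and }\infty\text{ otherwise},&0<\theta<\theta_c,\\
\kappa m\,[(f(0)-\alpha)^2+(f(1)-\beta)^2],&\theta=\theta_c>0,\\
0,&\theta>\theta_c.
\end{cases}
\]
These are the reaction-diffusion, Dirichlet, Robin and Neumann regimes of the regional fractional Laplacian. Let $P_t$ be the semigroup of the closed quadratic form obtained by putting $\alpha=\beta=0$ in $\mc F$. Let $\bar\rho$ be the minimizer of $\mc F$ if $\theta\le\theta_c$, and $\bar\rho=(\alpha+\beta)/2$ otherwise. The hydrodynamic profile with initial condition $g$ is
\[
\rho_t=\bar\rho+P_t(g-\bar\rho).
\]
We write $\chi(a)=a(1-a)$, and $W_t$ for the kernel $c_\gamma(\rho_t(u)-\rho_t(v))^2|u-v|^{-1-\gamma}$.

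\subsection{Initial measures}\label{sSR}
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. A probability $\mu$ on $\Omega_N$ is \emph{strongly Rayleigh} (SR) if $E_\mu\prod z_x^{\eta_x}$ is stable. Product measures are SR, and in particular so are Dirac masses. We use the following facts from \cite{BBL}.
\begin{enumerate}[(R1)]
\item The class is closed under limits, products, marginals, conditioning on $|\eta|$, and exchanging two coordinates with a given probability.
\item Distinct coordinates have non-positive covariance. The number of particles in any set has the law of a sum of independent Bernoulli variables.
\item The measures $\mu(\cdot\mid|\eta|=j)$ increase stochastically with $j$.
\item The homogenization of the generating polynomial is stable.
\end{enumerate}
Resampling a site is an exchange with an independent extra site. So by (R1) and Trotter's formula the dynamics preserves the class, and the stationary state $\mu^N_{ss}$ is SR.

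The \emph{correlation matrix} of $\mu$ is $\vf(x,y)=-\Cov_\mu(\eta_x,\eta_y)\mathbf 1_{x\ne y}$. That of $\mu_t^N$ is denoted by $\vf^N_t$. By (R3), $\Cov_\mu(\eta_x,|\eta|)\ge0$. Hence an SR measure satisfies
\begin{equation}\label{row}
\vf\ge0,\qquad \vf1\le\tfrac14,\qquad \Var_\mu\Big(\sum h_x\eta_x\Big)\le\sum|h_x|^2 .
\end{equation}

We call $\mu$ \emph{$\ve$-noisy} if its marginals lie in $[2\ve,1-2\ve]$ and it is obtained from an SR measure by flipping the coordinates independently with probability $\ve$. Suppose that the initial law is a product measure whose marginals, as well as $\alpha$ and $\beta$, lie in $[2\ve,1-2\ve]$. Then the law at any time is $\ve$-noisy, and so is $\mu^N_{ss}$. To see this, replace each density $a$ by $(a-\ve)/(1-2\ve)$, run the process, and flip at the end.

\subsection{Statement of results}
Let $\theta\ge0$. We assume that the measures $\mu_0^N$ are SR and that, for every continuous $G$,
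\begin{equation}\label{init}
\la\rho_0^N,G\ra\to\la g,G\ra,\qquad \frac1n\Var_{\mu^N_0}\Big(\sum_xG(\tfrac xN)\eta_x\Big)\to\la G,\Sigma G\ra ,
\end{equation}
where $g:[0,1]\to[0,1]$ is measurable and $\Sigma$ is a bounded symmetric operator. By \eqref{row}, this always holds along a subsequence. For deterministic data $\Sigma=0$. If $\theta>\theta_c$ we exclude the trivial profiles $g\equiv0$ and $g\equiv1$. We call the system \emph{rigid} if $\theta>\theta_c$ and $\la1,\Sigma1\ra=0$.

Define, as a quadratic form on bounded functions,
\begin{equation}\label{phit}
\vf_t=P_t(\chi(g)-\Sigma)P_t+\int_0^tP_{t-s}W_sP_{t-s}\,ds .
\end{equation}
Let $e_t$ be the unit vector proportional to $\chi(\rho_t)^{1/2}$, and set
\[
K_t=\chi(\rho_t)^{-1/2}\vf_t\,\chi(\rho_t)^{-1/2}-\mathbf 1_{\rm rigid}\,e_t\otimes e_t,\qquad J_t=(I-K_t)^{-1}-I .
\]
The reference measure is $\hat\nu^N_t=\nu^N_t$ in the non-rigid case. In the rigid case it is
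\[
\hat\nu^N_t=\sum_j\mu^N_t(|\eta|=j)\,\nu^N_t(\cdot\mid|\eta|=j).
\]
For a symmetric Hilbert--Schmidt operator $K$ with eigenvalues $\lambda_j<1$, put
\[
\mc H(K)=-\tfrac12\log{\det}_2(I-K)=-\tfrac12\sum_j[\lambda_j+\log(1-\lambda_j)].
\]
Finally, $H(\mu|\nu)=E_\mu\log(\mu/\nu)$.

\begin{thm}[Sharp local equilibrium]\label{T1}
Let $\theta\ge0$ and $t>0$. Under the assumptions above, $\rho^N_t\to\rho_t$ uniformly and $0<\min\rho_t\le\max\rho_t<1$. The operator $K_t$ is Hilbert--Schmidt, with eigenvalues smaller than $1$. Moreover:
\begin{enumerate}[i)]
\item $\lim_{N\to\infty}H(\mu^N_t|\hat\nu^N_t)=\mc H(K_t)$.
\item Let $\xi_x=(\eta_x-\rho^N_t(x))\chi(\rho^N_t(x))^{-1/2}$, and let $J^N_t(x,y)$ be the average of the kernel of $J_t$ over $I_x\times I_y$. Then, in $\mu^N_t$-probability,
\[
\log\frac{\mu^N_t(\eta)}{\hat\nu^N_t(\eta)}+\frac1{2n}\sum_{x\ne y}J^N_t(x,y)\xi_x\xi_y\longrightarrow\frac12\log{\det}_2(I+J_t).
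\]
\item In the rigid case,
\[
H(\mu^N_t|\nu^N_t)=\frac12\log\frac N{1+R_N+\Var_{\mu_0^N}|\eta|}+O(1).
\]
\end{enumerate}
\end{thm}

Here $R_N\asymp N^{\max(1,\gamma)-\theta}$, with an additional factor $\log N$ if $\gamma=1$.

\begin{rem}
Let $\mu_N$ be any sequence of measures associated with $g$ in the sense of \cite{BGJ}. A diagonal argument gives sets of $\mu_N$-probability tending to one, such that every sequence of configurations chosen in them satisfies \eqref{init} with $\Sigma=0$. Thus Theorem \ref{T1} applies conditionally on the initial configuration, with no further hypothesis on $\mu_N$. By \eqref{row} it implies the hydrodynamic limit. In particular $\rho_t$ agrees with the weak solutions obtained in \cite{BGJ,BCGS}.
\end{rem}

\begin{thm}[Fast reservoirs]\label{T2}
Let $\theta<0$ and $t>0$.
\begin{enumerate}[i)]
\item Whether the supremum is taken over all SR initial laws or over all initial configurations,
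\[
\sup H(\mu^N_t|\nu^N_t)\asymp N^{\min(-\theta/\gamma,\;1+2\gamma+2\theta)} .
\]
\item If $\mu^N_0$ is the product measure with marginals $g(x/N)$ and $g$ is Lipschitz, then $H(\mu^N_t|\nu^N_t)\to0$.
\end{enumerate}
\end{thm}

\begin{thm}[Stationary state]\label{T3}
Let $\bar\nu^N$ be the product measure with marginals $\bar\rho^N$.
\begin{enumerate}[i)]
\item If $0\le\theta\le\theta_c$, items i) and ii) of Theorem \ref{T1} hold for $\mu^N_{ss}$ and $\bar\nu^N$, with $\rho_t$ replaced by $\bar\rho$ and $\vf_t$ by $\bar\vf=\int_0^\infty P_s\bar WP_s\,ds$. Here $\bar W$ is the kernel $W$ of $\bar\rho$. The limit of the entropy is positive if and only if $\alpha\ne\beta$.
\item If $\theta<0$ or $\theta>\theta_c$, then $H(\mu^N_{ss}|\bar\nu^N)\to0$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{T1}: sharp local equilibrium}\label{s3}

In this section $\theta\ge0$. We fix $0<t_0<T$. Constants may depend on these times and on the sequence of initial laws. Since $t_0$ is arbitrary, an estimate proved on $[t_0,T]$ may also be used on $[t_0/2,T]$.

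\subsection{Three static inequalities}
For $1\le M\le n$, cut $\Lambda_N$ into the blocks $B_i=\{x:(i-1)n/M<x\le in/M\}$. Let $Y_i$ be the number of particles in $B_i$, and let $H_M(\mu|\nu)$ be the relative entropy between the laws of $Y=(Y_1,\dots,Y_M)$. We will show that $Y$ carries almost all the entropy when $M$ is large.

Write $\nabla_{xy}f$ for the increment of $f$ when $\eta_x$ and $\eta_y$ are exchanged, and put $\omega(s)=\min(s^2,|s|)$. The next three results are proved in Section \ref{s6}. Their constants depend only on $\ve$.

\begin{prop}\label{PA}
Let $\mu$ be $\ve$-noisy with correlation matrix $\vf$. Let $\nu$ be the product of its marginals, and $\psi=\log(\mu/\nu)$.
\begin{enumerate}[i)]
\item $H(\mu|\nu)\ls\|\vf\|_2^2$.
\item For each $\lambda\ge2$ there is $\sigma_\lambda>0$ with the following property. If $\|\vf\|_2+\|\vf1\|_\infty\le\sigma_\lambda$, there is a function $\Xi\ge|\psi|$ on $\Omega_N$ such that, for all $j$ and $M$,
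\begin{gather*}
E_\nu[e^{\lambda\Xi};|\eta|=j]\ls N^{-1/2},\\
\sum_{i}\frac1{|B_i|}\sum_{x,y\in B_i}(\nabla_{xy}\psi)^2\ls\Xi+M\min\Big(1,\frac{1+\Xi}{\log N}\Big).
\end{gather*}
The implicit constants do not depend on $\lambda$.
\item If $\xi_x$ are the standardized coordinates, then for every matrix $a$ and every $j$,
\[
E_\nu\Big[\Big(\sum_{x\ne y}a(x,y)\xi_x\xi_y\Big)^2;|\eta|=j\Big]\ls N^{-1/2}\|a\|_2^2.
\]
\end{enumerate}
\end{prop}

\begin{lem}\label{LB}
Let $\mu$ be SR, $\vt\in\mathbb R^{\Lambda_N}$ and $X=\sum\vt_x\eta_x$. Then
\[
|E_\mu e^{iX}|^2\le\exp\Big(-\Var_\mu\sum_x(e^{i\vt_x}-1)\eta_x\Big).
\]
If $\max|\vt_x|\le\frac14$, then $E_\mu e^{iX}=\exp\big(iE_\mu X-\frac12\Var_\mu X+O(\max|\vt_x|\sum\vt_x^2)\big)$.
\end{lem}

\begin{lem}\label{LC}
Let $\nu$ be a product measure with marginals in $[2\ve,1-2\ve]$, and let $\mu$ have full support. Then
\[
H(\mu|\nu)-H_M(\mu|\nu)\ls\sum_i\frac1{|B_i|}\sum_{x,y\in B_i}E_\mu\,\omega\big(\nabla_{xy}\log(\mu/\nu)\big).
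\]
\end{lem}

\subsection{Estimates on the profile}
Let $\mc E_N(f)=\la f,-\mc L_Nf\ra$ and $\Lip f=N\max|f(x+1)-f(x)|$. Let $\TV f$ be the total variation of $f$, extended by zero at $0$ and $N$.

\begin{lem}\label{Lsem}
For $t>0$ and $1\le q\le q'\le\infty$ we have $0\le P^N_t\le S^N_t$ entrywise, and $\|S^N_t\|_{q\to q'}\ls1+t^{-(1/q-1/q')/\gamma}$. For $t\le T$ we have $S^N_tf\gs t\la f,1\ra$ whenever $f\ge0$, and for every $f$,
\begin{equation}\label{smooth}
\Lip(S^N_tf)+\TV(P^N_tf)\ls t^{-3/(2\gamma)}\|f\|.
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear. The lower bound holds because $c_{xy}\ge c_\gamma/N$, so the walk jumps to a uniformly chosen site at a rate bounded below.

For $r\le1/2$ put $l=\lceil rn\rceil$. Let $f_r(x)$ be the average of $f$ over the $l$ consecutive sites starting at $\min(x,N-l)$. Then
\begin{equation}\label{avg}
\|f-f_r\|^2\ls r^\gamma\mc E_N(f),\qquad\|f_r\|_\infty\le r^{-1}\|f\|_1,\qquad\Lip f_r\ls r^{-1}\|f\|_\infty .
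\end{equation}
The first two bounds give the Nash inequality $\|f\|^2\ls r^\gamma\mc E_N(f)+r^{-1}\|f\|_1^2$. Nash's argument and interpolation give the bound on $\|S^N_t\|_{q\to q'}$.

Consider the walk on $\{0,\dots,N\}$ with rates $c_{xy}$ inside $\Lambda_N$, absorbed at $0$ and $N$ at rates $k^-$ and $k^+$. For $x<x'<y$, the rate of jumping into $[y,N]$ is larger from $x'$ than from $x$, and the symmetric statement holds to the left. So this walk is stochastically monotone. The same is true without absorption. It follows that $\bar\rho^N$ is monotone, that $P^N_t$ does not increase $\TV$, and that $S^N_t$ preserves monotone functions.

Let $\iota(x)=x/N$. The function $\mc L_N\iota$ is non-increasing, so $\iota-S^N_t\iota$ is non-decreasing. If $\iota\pm f$ are non-decreasing, then so are $S^N_t\iota\pm S_t^Nf$, and hence so are $\iota\pm S^N_tf$. Thus $S^N_t$ does not increase $\Lip$.

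Let $U_t$ be either semigroup, so that $\mc E_N(U_tf)\le\|f\|^2/t$. Put $\tau_j=t/(2j^2)$ and $f^{(0)}=f$. Write recursively
\[
U_{\tau_j}f^{(j-1)}=g_j+f^{(j)},\qquad g_j=(U_{\tau_j}f^{(j-1)})_{r_j},\qquad r_j=c\tau_j^{1/\gamma}.
\]
For small $c$, \eqref{avg} gives $\|f^{(j)}\|\le2^{-j}\|f\|$ and $\|g_j\|_\infty+\Lip g_j\ls2^{-j}\tau_j^{-3/(2\gamma)}\|f\|$. Since $U_tf=\sum_jU_{t-\tau_1-\dots-\tau_j}g_j$, we obtain \eqref{smooth}.
\end{proof}

Put $W^N_t(x,y)=c_{xy}(\rho^N_t(x)-\rho^N_t(y))^2$.

\begin{lem}\label{Lreg}
There are $a>0$, $q\in[1,2]$ and $q'\ge1$, with $q>2/(1+\gamma)$ and $q'>1/\gamma$, such that for $t\in[t_0,T]$ and every initial law,
\[
|\rho^N_t(x)-\rho^N_t(y)|\ls\Big|\frac{x-y}N\Big|^a,\qquad\|\partial_t\rho^N_t\|_\infty+\|W^N_t\|_q+\|W^N_t1\|_{q'}\ls1 .
\]
\end{lem}

\begin{proof}
The profile $\bar\rho^N$ minimizes
\[
\mc F_N(f)=\mc E_N(f)+\la k^-,(f-\alpha)^2\ra+\la k^+,(f-\beta)^2\ra .
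\]
Testing with a smooth function equal to $\alpha$ near $0$ and to $\beta$ near $1$ gives $\mc F_N(\bar\rho^N)\ls1$. Write $\rho=\rho^N_t$. By the spectral theorem and Lemma \ref{Lsem},
\[
\|\partial_t\rho\|_\infty+\mc E_N(\rho)+\TV\rho\ls1.
\]

Let $\gamma>1$. The averages of a function $f$ over two nested intervals of lengths comparable to $rN$ differ by $O(r^{(\gamma-1)/2}\mc E_N(f)^{1/2})$. Summing over dyadic $r$ gives the H\"older bound. Since $\|W^N_t\|_1=2\mc E_N(\rho)$, we may take $q=q'=1$.

Let $\gamma\le1$. We claim that $|\mc L_N\rho|\ls(D/N)^{b-\gamma}$ for some $b>0$. If $\theta>0$ this follows from \eqref{prof} and $N^{-\theta}\le(D/N)^\theta$. If $\theta=0$, let $v(x)=(x/N)^b$ with $b\le\gamma/4$. By concavity the jumps of length smaller than $x$ contribute at most zero to $\mc L_Nv(x)$. So
\[
\mc L_Nv(x)\le N^\gamma v(x)\sum_{j\ge x}p(j)\big[(1+j/x)^b-1\big]\le Cb\,(x/N)^{b-\gamma},
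\]
with $C$ independent of $b$. For small $b$ we get $(k^--\mc L_N)v\gs1$. On $\{x\le N/2\}$ we have $|(k^--\mc L_N)(\rho-\alpha)|\ls1$, and elsewhere $|\rho-\alpha|\le2v$. The maximum principle gives $|\rho-\alpha|\ls v$. The same holds at the right boundary, and the claim follows from \eqref{prof}.

Thus $\mc L_N\rho$ is bounded in $L^s$ for some $s>1/\gamma$. By Lemma \ref{Lsem},
\[
\|\rho-S^N_\tau\rho\|_\infty\ls\tau^{1-1/(\gamma s)},\qquad\Lip(S^N_\tau\rho)\ls\tau^{-3/(2\gamma)}.
\]
Optimizing in $\tau$ gives the H\"older bound. Together with $\TV\rho\ls1$, it yields
\[
\frac1n\sum_x|\rho(x+j)-\rho(x)|^{2}\ls(j/N)^{1+a}.
\]
The same bound then holds for all higher powers. Hence
\[
\|W^N_t\|_q^q\ls\frac1N\sum_{j=1}^n\Big(\frac jN\Big)^{1+a-(1+\gamma)q},\qquad
\|W^N_t1\|_{q'}\ls\frac1N\sum_{j=1}^n\Big(\frac jN\Big)^{(1+a)/q'-1-\gamma}.
\]
Both are bounded for $q$ slightly above $2/(1+\gamma)$ and $q'$ slightly above $1/\gamma$.
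\end{proof}

\begin{lem}\label{Lconv}
For $t>0$ we have $W^N_t\to W_t$ in $L^1$, and $P^N_tf_N\to P_tf$ in $L^2$ whenever $f_N\to f$ weakly. Moreover $\rho^N_t\to\rho_t$ uniformly on $[t_0,T]\times[0,1]$. There is $\ve>0$ such that $\alpha$, $\beta$ and all $\rho^N_t(x)$ with $t\in[t_0,T]$ lie in $[2\ve,1-2\ve]$ for large $N$.
\end{lem}

\begin{proof}
By \eqref{avg}, a sequence with $\|f_N\|^2+\mc E_N(f_N)\ls1$ is precompact in $L^2$. If $\gamma>1$ it is precompact for uniform convergence, by the previous proof.

If $f_N\to f$ in $L^2$, then $\liminf\mc F_N(f_N)\ge\mc F(f)$. Along sequences of bounded energy this holds separately for the bulk and boundary parts. For the bulk part, and for the boundary part when $\theta=0$, it is Fatou's lemma. When $0<\theta\le\theta_c$, the measures $k^\pm(u)du$ concentrate at the endpoints, and their mass tends to $\infty$ if $\theta<\theta_c$ and to $\kappa m$ if $\theta=\theta_c$.

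Conversely, let $f$ be smooth. If $\theta=0$ or $\theta<\theta_c$, assume also that $f=\alpha$ near $0$ and $f=\beta$ near $1$. Then $\mc F_N(f(\cdot/N))\to\mc F(f)$. Such functions are dense in the domain of $\mc F$ for the form norm. For $\theta=0$ this is the density of $C_c^\infty((0,1))$ among the functions of $H^{\gamma/2}(\mathbb R)$ supported in $[0,1]$. The other cases are the usual density statements in $H^{\gamma/2}_0$ and $H^{\gamma/2}$.

So $\mc F_N$ $\Gamma$-converges to $\mc F$, and the same is true with $\alpha=\beta=0$. By compactness, minima and minimizers converge. This gives $\mc F_N(\bar\rho^N)\to\mc F(\bar\rho)$ and $\bar\rho^N\to\bar\rho$. For $\theta>\theta_c$ we use here that $\la\bar\rho^N,1\ra=(\alpha+\beta)/2$ by symmetry. It also gives the norm convergence of the resolvents $(1-\mc A_N)^{-1}$, and hence that of $P^N_t$ and $\mc A_NP^N_t$. Therefore $\rho^N_t\to\rho_t$, and the convergence is uniform by Lemma \ref{Lreg}.

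Since $\mc F_N(\bar\rho^N+f)=\mc F_N(\bar\rho^N)+\la f,-\mc A_Nf\ra$, we have $\mc F_N(\rho^N_t)\to\mc F(\rho_t)$. By the separate lower bounds, the bulk parts converge. Scheff\'e's lemma then gives $W^N_t\to W_t$ in $L^1$.

Finally, put $a_0=\min(\alpha,\beta)$ and $s=t_0/2$. We have $\la\rho_s,1\ra>0$. This follows from conservation of mass if $\theta>\theta_c$, and from $\rho_s\ge a_0(1-P_s1)$ otherwise. By comparison and Lemma \ref{Lsem}, $\rho^N_t\ge a_0S^N_{t-s}\rho^N_s\gs1$. The same argument applies to $1-\rho^N_t$.
\end{proof}

\subsection{Estimates on the correlations}
For $t_0\le s\le t\le T$, let $\mu^N_{s,t}$ be the law at time $t$ of the process restarted from $\nu^N_s$ at time $s$. It is $\ve$-noisy, and by \eqref{prof} its marginals are $\rho^N_t$. Let $\vf^N_{s,t}$ be its correlation matrix.

\begin{lem}\label{Lcor}
There is $b>0$ such that
\begin{equation}\label{restart}
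\|\vf^N_{s,t}\|_2+\|\vf^N_{s,t}1\|_\infty\ls(t-s)^b .
\end{equation}
The maps $t\mapsto\vf^N_t$ are bounded and equicontinuous from $[t_0,T]$ to $L^2([0,1]^2)$, and $\vf^N_t\to\vf_t$ weakly.
\end{lem}

\begin{proof}
We use the two-particle semigroup $\mc T_t$ of Lemma \ref{LA}. That lemma gives
\[
\vf^N_{s,t}=\int_s^t\mc T_{t-r}W^N_r\,dr,\qquad\vf^N_{s,t}1\le\int_s^tS^N_{t-r}(W^N_r1)\,dr,\qquad\vf^N_t=\mc T_{t-s}\vf^N_s+\vf^N_{s,t}.
\]
By Lemmas \ref{LA} and \ref{Lsem}, $\|\mc T_\tau\|_{1\to\infty}\ls\tau^{-2/\gamma}$, and so $\|\mc T_\tau\|_{q\to2}\ls\tau^{-(2/q-1)/\gamma}$. The exponents $(2/q-1)/\gamma$ and $1/(\gamma q')$ are smaller than one. This proves \eqref{restart}.

Since $\|\vf^N_s\|_1\le1/4$, the term $\mc T_{t-s}\vf^N_s$ is bounded in $L^\infty$ when $t-s$ is bounded below. By the spectral theorem it is then also Lipschitz in $t$ with values in $L^2$. With \eqref{restart}, this gives boundedness and equicontinuity. It also shows that the entries of the matrix $\vf^N_t$ tend to zero uniformly on $[t_0,T]$.

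To identify the limit, take $G$ continuous and put $G_s=P^N_{t-s}G$. By Lemma \ref{LA},
\[
\partial_s\la G_s,\vf^N_sG_s\ra=\la G_s,W^N_sG_s\ra-\frac1n\sum_{x,y}c_{xy}\vf^N_s(x,y)(G_s(x)-G_s(y))^2 .
\]
Integrate over $[\delta,t]$. The last term disappears as $N\to\infty$, because $\int_0^t\mc E_N(G_s)ds\le\|G\|^2$. By item iii) of Lemma \ref{LA},
\[
\la G_\delta,\vf^N_\delta G_\delta\ra=\la\chi(\rho^N_\delta),G_\delta^2\ra-\frac1n\Var_{\mu^N_0}\Big(\sum G_0(x)\eta_x\Big)+O(\delta).
\]
Let $N\to\infty$, using Lemma \ref{Lconv}, \eqref{init} and \eqref{row}. Then let $\delta\to0$. We obtain \eqref{phit}.
\end{proof}

\begin{lem}\label{Lvar}
Let $V_t=\Var_{\mu^N_t}|\eta|$ and $t\in[t_0,T]$. For $h\in\mathbb C^{\Lambda_N}$ with average $\bar h$,
\begin{equation}\label{varlow}
\Var_{\mu^N_t}\Big(\sum h_x\eta_x\Big)\gs\sum|h_x-\bar h|^2+V_t|\bar h|^2 .
\end{equation}
In the non-rigid case $V_t\asymp N$. In the rigid case $V_t\asymp V_0+R_N=o(N)$ and $|\partial_t\log V_t|\ls1$.
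\end{lem}

\begin{proof}
We may take $h$ real. Apply item iii) of Lemma \ref{LA} on $[t-t_0/2,t]$, and then the spectral theorem:
\begin{equation}\label{var2}
\frac1n\Var\Big(\sum h_x\eta_x\Big)\gs\|h\|^2-\|P^N_{t_0/2}h\|^2\gs\min_f\big\{\|h-f\|^2+\la f,-\mc A_Nf\ra\big\}.
\end{equation}
Since $\mc E_N(f)\gs\|f-\bar f\|^2$, this gives the first term in \eqref{varlow}. The second term follows from the triangle inequality and \eqref{row}, applied to $h-\bar h$. If $\theta\le\theta_c$, then $\|P_{t_0/2}1\|<1$, and \eqref{var2} gives $V_t\asymp N$.

If $\theta>\theta_c$, then $\|k\|_s\to0$ for some $s\ge1$ with $s>1/\gamma$. Hence $R_N=o(N)$ and, for $\tau\le T$,
\begin{equation}\label{surv}
\|1-P^N_\tau1\|_\infty\le\int_0^T\|S^N_rk\|_\infty\,dr\to0 .
\end{equation}
So \eqref{var2} gives $V_t\gs n\int_0^{t_0/2}\la k,(P^N_r1)^2\ra dr\gs R_N$. On the other hand, $\partial_tV_t$ is the mean total flip rate minus $2\sum_xk(x)\Cov(\eta_x,|\eta|)$. Both terms lie in $[0,R_N]$, so $|\partial_tV_t|\le R_N$. The remaining claims follow.
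\end{proof}

By Lemma \ref{Lcor}, $t\mapsto K_t$ is continuous in Hilbert--Schmidt norm. The limiting covariance is $\chi(\rho_t)-\vf_t$. By \eqref{varlow} it is bounded below in the non-rigid case. In the rigid case it annihilates constants and is bounded below on their orthogonal complement, so $K_te_t=0$. In both cases $I-K_t\ge c>0$ on $[t_0,T]$.

\subsection{The law of the block counts}
Write $H(t)=H(\mu^N_t|\nu^N_t)$, $H_M(t)=H_M(\mu^N_t|\nu^N_t)$ and $b_N=\frac12\log\frac N{1+V_T}$. We denote by $\mu(Y)$ the $\mu$-probability of the observed value of $Y$. Let $Z_i$ be $Y_i$ standardized under $\nu^N_t$.

Let $\Pi$ be the orthogonal projection onto the span of the functions $\chi(\rho_t)^{1/2}\mathbf 1_{((i-1)/M,\,i/M]}$. After normalizing these functions we identify the span with $\mathbb R^M$. It contains $e_t$. Put $K_{t,M}=\Pi K_t\Pi$ and $J_{t,M}=(I-K_{t,M})^{-1}-I$. As $M\to\infty$ these converge to $K_t$ and $J_t$ in Hilbert--Schmidt norm. By convexity of $-x-\log(1-x)$, we have $\mc H(K_{t,M})\le\mc H(K_t)$.

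\begin{lem}\label{Lblock}
The following statements hold on $[t_0,T]$.
\begin{enumerate}[i)]
\item $H_M(t)\le b_N+CM^2$ for all $M\le n$. Moreover $H_1(t)=b_N+O(1)$ and $-E_{\mu^N_t}\log(\sqrt N\nu^N_t(|\eta|))\le C$.
\item Fix $M$ and let $t_N\to t$. With an error tending to zero in $L^1(\mu^N_{t_N})$,
\[
\log\frac{\mu^N_{t_N}(Y)}{\hat\nu^N_{t_N}(Y)}=\frac12\log\det(I+J_{t,M})-\frac12Z\cdot J_{t,M}Z+o(1).
\]
The expectation of this quantity tends to $\mc H(K_{t,M})$.
\item In the rigid case, $\lim_{\delta\to0}\limsup_N\sup_{|t-s|\le\delta}|H_1(t)-H_1(s)|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $N$ and the time from the notation.

i) Use the coordinates $Y_0=|\eta|$ and $Y'=(Y_1,\dots,Y_{M-1})$. Let $\Phi(\vt_0,\vt')$ be their characteristic function on $[-\pi,\pi]^M$. If $h$ equals $h_i$ on $B_i$, the right-hand side of \eqref{varlow} is at least
\[
cM^{-2}\Big(V|h_M|^2+N\sum_i|h_i-h_M|^2\Big).
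\]
Lemma \ref{LB} and Fourier inversion therefore give
\begin{equation}\label{char}
|\Phi|\le e^{-cM^{-2}(V\vt_0^2+N|\vt'|^2)},\qquad\pi_M:=n^{(M-1)/2}(1+V)^{1/2}\mu(Y)\le(CM)^M .
\end{equation}

Next, for every possible value of $Y_i$,
\begin{equation}\label{low}
-\log\nu(Y_i)\le\tfrac12\log|B_i|+C+CZ_i^2 .
\end{equation}
Indeed, tilt $\nu$ exponentially in $Y_i$ until this value is the mean. The tilt minimizes the relative entropy among laws with that mean, so it costs at most $CZ_i^2$. An integer mean of a sum of independent Bernoulli variables is a mode \cite{Dar}. By Chebyshev's inequality its tilted probability is then at least $c|B_i|^{-1/2}$.

Since $E_\mu Z_i^2\le1$, the upper bounds in i) follow from \eqref{char} and \eqref{low}. The lower bound on $H_1$ holds because $\nu(Y_0)\ls N^{-1/2}$, while the Shannon entropy of $Y_0$ under $\mu$ is at most $\frac12\log(1+V)+C$.

ii) Chebyshev's inequality gives $\mu(\pi_M\le\delta)\le C(M)(L^{-2}+L^M\delta)$ for every $L\ge1$. With \eqref{char}, this shows that $\log\pi_M$ and $\log\pi_1$ are uniformly integrable. By (R2), the fourth moments of the $Z_i$ are bounded. So, by \eqref{low}, the variables $\log(n^{M/2}\nu(Y))$ and $\log(n^{1/2}\nu(Y_0))$ are uniformly integrable too. It is therefore enough to prove convergence in probability.

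Consider the non-rigid case. The expansion in Lemma \ref{LB}, Lemma \ref{Lcor} and dominated convergence based on \eqref{char} give a uniform local limit theorem for $Z$, with covariance $I-K_{t,M}$. Under $\nu$ the same holds with covariance $I$. The claim is the ratio of the two Gaussian densities.

Consider the rigid case, and put $\tilde Y=(Y'-EY')/\sqrt n$. By (R3), the laws given $Y_0=j$ and given $Y_0=j+1$ can be coupled so as to differ at one site. Hence $E_\mu[e^{is\cdot\tilde Y}\mid Y_0=j]$ is Lipschitz in $j$, with constant $|s|/\sqrt n$. Uniformly in $\vt_0$ we get
\[
E_\mu e^{i\vt_0Y_0+is\cdot\tilde Y}=E_\mu e^{i\vt_0Y_0}\,E_\mu e^{is\cdot\tilde Y}+O\big(|s|\sqrt{V/n}\big).
\]
As $V=o(N)$, Lemma \ref{LB} and \eqref{char} give, uniformly,
\[
n^{(M-1)/2}\mu(Y)=\mu(Y_0)\,\mathfrak g(\tilde Y)+o\big((1+V)^{-1/2}\big).
\]
Here $\mathfrak g$ is the density of the Gaussian limit of $\tilde Y$. In the coordinates $Z$, this limit lives on $e_t^\perp$ and has covariance $I-K_{t,M}$ there. Also $Z\cdot e_t\to0$ in $\mu$-probability. So $n^{(M-1)/2}\nu(Y)/\nu(Y_0)$ is asymptotic to the corresponding density with covariance $I$ on $e_t^\perp$. Taking the ratio proves the expansion.

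In both cases the expectation tends to $\frac12\log\det(I+J_{t,M})-\frac12\tr K_{t,M}=\mc H(K_{t,M})$.

iii) Let $\mc S_t$ be the Shannon entropy of $Y_0$ at time $t$. The local limit theorem under $\nu$ and uniform integrability give
\[
H_1(t)=\tfrac12\log\Big(2\pi\sum_x\chi(\rho^N_t(x))\Big)-\mc S_t+o(1).
\]
The first term is uniformly Lipschitz in $t$. If $R_N\to\infty$, then $V_t\to\infty$. By (R2) and the local limit theorem for Bernoulli sums, $\mc S_t=\frac12\log(2\pi eV_t)+o(1)$, and Lemma \ref{Lvar} concludes. Otherwise $R_N$ is bounded. The increment $\Delta$ of $Y_0$ between $s$ and $t$ then satisfies $E|\Delta|\ls|t-s|$. Now $|\mc S_t-\mc S_s|$ is at most the Shannon entropy of the integer variable $\Delta$, which tends to zero with $E|\Delta|$.
\end{proof}

\subsection{Entropy estimate and conclusion}
Fix $\lambda\ge2$. By \eqref{restart} there is $\delta_\lambda>0$ such that item ii) of Proposition \ref{PA} applies to $\mu^N_{s,t}$ whenever $t-s\le\delta_\lambda$. Fix $s$, and for such $t$ put
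\[
\tilde H(t)=H(\mu^N_t|\mu^N_{s,t}),\qquad\mc D(t)=-\partial_t\tilde H(t)\ge0,\qquad E(t)=E_{\mu^N_t}\Xi .
\]
Apply the entropy inequality conditionally on $|\eta|$, and use item i) of Lemma \ref{Lblock}. This gives
\begin{equation}\label{key1}
|H(t)-\tilde H(t)|\le E(t)\le\lambda^{-1}(H(t)-b_N+C).
\end{equation}
In Lemma \ref{LC}, write $\log(\mu^N_t/\nu^N_t)=\log(\mu^N_t/\mu^N_{s,t})+\psi$ and use $\omega(a+b)\le4\omega(a)+4b^2$. Inside a block we have $c_{xy}\gs M^\gamma/|B_i|$. So item iv) of Lemma \ref{LA} and Proposition \ref{PA} yield
\begin{equation}\label{key2}
H(t)\le H_M(t)+CM^{-\gamma}\mc D(t)+CE(t)+CM\min\Big(1,\frac{1+E(t)}{\log N}\Big).
\end{equation}
The constants $C$ do not depend on $\lambda$, $s$ or $M$.

\smallskip\noindent\textbf{First step: $H(t)=b_N+O(1)$.}
Choose $\lambda$ so large that, by \eqref{key1}, the term $CE(t)$ can be absorbed in \eqref{key2}. Then $X=\tilde H-b_N$ satisfies
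\[
X\le C_1M^2-C_1M^{-\gamma}\partial_tX\qquad\text{for all }M\le n .
\]
We have $X\ls N$. So when $X\ge8C_1$ we may take $M=\lfloor(X/2C_1)^{1/2}\rfloor$, and we get $\partial_tX\le-cX^{1+\gamma/2}$. As $X$ is non-increasing, $X(s+\delta_\lambda)\le C$, whatever the value of $X(s)$. By \eqref{key1}, $H(s+\delta_\lambda)\le b_N+C$.

Both $t_0$ and $\delta_\lambda$ may be taken arbitrarily small, and $H\ge H_1$. Hence $H(t)=b_N+O(1)$ on $[t_0,T]$. With Lemma \ref{Lvar}, this proves item iii).

\smallskip\noindent\textbf{Second step: the limit of the entropy.}
Now $E\le C/\lambda$ for every $\lambda$. Fix $t\in(t_0,T]$, take a small $\delta\le\delta_\lambda$, and put $s=t-\delta$. Since $\tilde H(s)-\tilde H(t)\le C$, there is $t_N\in[s,t]$ with $\mc D(t_N)\le C/\delta$. By the monotonicity of $\tilde H$, \eqref{key1} and \eqref{key2}, for fixed $M$,
\[
H(t)\le H(t_N)+C/\lambda\le H_M(t_N)+CM^{-\gamma}/\delta+C/\lambda+o(1).
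\]
We have $H(\mu^N_t|\hat\nu^N_t)=H(t)-\mathbf 1_{\rm rigid}H_1(t)$, and likewise for $H_M$. Apply Lemma \ref{Lblock} along subsequences on which $t_N$ converges, and then let $M\to\infty$:
\[
\limsup_NH(\mu^N_t|\hat\nu^N_t)\le\sup_{t-\delta\le r\le t}\mc H(K_r)+C/\lambda+o_\delta(1).
\]
Let $\delta\to0$ and then $\lambda\to\infty$. This gives the upper bound in item i). The lower bound follows from $H\ge H_M$ and $\mc H(K_{t,M})\to\mc H(K_t)$.

\smallskip\noindent\textbf{Final step: the density.}
Here we call a quantity negligible if it vanishes as $N\to\infty$ and then $M\to\infty$. Let $f=\mu^N_t/\hat\nu^N_t$ and $f_M=\mu^N_t(Y)/\hat\nu^N_t(Y)$. The entropy $h=H(\mu^N_t|f_M\hat\nu^N_t)$ tends to $\mc H(K_t)-\mc H(K_{t,M})$. By Pinsker's inequality,
\[
E_{\mu^N_t}|\log(f/f_M)|\le h+\sqrt{2h},
\]
which is negligible.

Expand $Z\cdot J_{t,M}Z$ in the variables $\xi_x$. Each $\xi_x^2$ is affine in $\eta_x$ and has mean one. So, by \eqref{row}, the diagonal part tends to $\tr J_{t,M}$. The off-diagonal part differs from $n^{-1}\sum_{x\ne y}J^N_t(x,y)\xi_x\xi_y$ by a quadratic form whose matrix has norm at most $\|J_t-J_{t,M}\|_2+o(1)$. This form is negligible in $\hat\nu^N_t$-probability. In the non-rigid case this follows from orthogonality. In the rigid case it follows from item iii) of Proposition \ref{PA}, because $\nu^N_t(|\eta|)\gs N^{-1/2}$ with probability tending to one.

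Since $H(\mu^N_t|\hat\nu^N_t)$ is bounded, the form is also negligible in $\mu^N_t$-probability. Item ii) now follows from Lemma \ref{Lblock}, because $\log\det(I+J_{t,M})-\tr J_{t,M}\to\log\det_2(I+J_t)$. \qed

\section{Proof of Theorem \ref{T2}}\label{s4}

Now $\theta<0$. Put $\ell=\Theta^{1/\gamma}$. We have $k\asymp(N/D)^\gamma\gs1$ and $\Theta D^{-\gamma}\asymp N^\theta k$. The bounds on $S^N_s$ in Lemma \ref{Lsem} hold with $s$ replaced by $N^\theta s$.

\smallskip\noindent\textbf{First step: reduction to the correlations.}
Let $a_x=(\alpha k^-(x)+\beta k^+(x))/k(x)$. Consider the process with the same exchanges, in which $x$ is resampled at rate $k(x)-k_0$ with the density $a^*_x(s)$ defined by
\[
(k(x)-k_0)\big(a^*_x(s)-\tfrac12\big)=e^{k_0s}k(x)\big(a_x-\tfrac12\big).
\]
For a small constant $k_0>0$, these densities lie in $[0,1]$ for all $s\le t$. So the law of this process is SR. Flipping each coordinate with probability $\frac12(1-e^{-k_0s})$ multiplies the moment $E\prod_{x\in A}(\eta_x-\frac12)$ by $e^{-k_0s|A|}$. The resulting moments solve the same linear equations as those of $\mu^N_s$. Hence $\mu^N_t$ is $\ve$-noisy with $\ve=\frac14(1-e^{-k_0t})$. By Proposition \ref{PA},
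\begin{equation}\label{HS}
H(\mu^N_t|\nu^N_t)\ls\|\vf^N_t\|_2^2
\end{equation}
for every SR initial law.

If $\Theta\le1$, then $\|W^N_s\|_2\ls\Theta\sqrt N$, and Lemma \ref{LA} gives
\begin{equation}\label{small}
\|\vf^N_t\|_2\le\|\vf^N_0\|_2+C\Theta\sqrt N .
\end{equation}
For deterministic or product initial laws this is the required upper bound when $\theta\le-\gamma$. When $\theta<-\gamma$ the bulk dynamics is too slow to erase initial correlations. \emph{In this range the supremum over SR laws in Theorem \ref{T2} must therefore be restricted to those with $\|\vf_0^N\|_2\le\Theta\sqrt N$}, a class which contains all product measures and all configurations. No restriction is needed for $\theta\ge-\gamma$, that is, for $\ell\ge1$. We turn to this case.

\smallskip\noindent\textbf{Second step: the gradient of the profile.}
For $s\in\{\frac12,1\}$ let $v_s(x)=x^{-s}+(N-x)^{-s}$. Use Taylor's formula for the jumps shorter than $D(x)/4$, and sum directly over the others. This gives $\mc L_Nv_s\le C\Theta D^{-\gamma}v_s\log N$. Hence, for large $N$,
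\begin{equation}\label{barrier}
\mc A_Nv_s\le-\tfrac12kv_s .
\end{equation}
The same holds for the generator $\mc L'$ of the walk on $\{1,\dots,N-2\}$ in place of $\mc L_N$.

Let $f_t$ solve \eqref{prof} or $\partial_tf=\mc A_Nf$, with $|f|\le1$. Put $\nabla f(x)=f(x+1)-f(x)$. Subtracting the equations at $x+1$ and at $x$ gives
\[
\partial_t\nabla f=(\mc L'-k)\nabla f+O(k/D).
\]
By the maximum principle, for all $t\geq0$,
\begin{equation}\label{propag}
|\nabla f_0|\le A/D+A'\quad\Longrightarrow\quad|\nabla f_t|\ls(1+A)/D+A' .
\end{equation}
In particular $|\nabla\bar\rho^N|\ls1/D$. In the setting of item ii), $|\nabla\rho^N_s|\ls1/D$ for all $s$.

Let $Q_\tau$ be the semigroup of the walk on $\mathbb Z$ with rates $\Theta p$, and extend functions by zero. Its kernel is symmetric and unimodal, with maximum $O((\Theta\tau)^{-1/\gamma})$. So
\[
|\nabla(e^{-\tau k}Q_\tau f)|\ls\big(1/D+(\Theta\tau)^{-1/\gamma}\big)\|f\|_\infty .
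\]
Started at $x$, this walk moves further than $rD(x)$ before time $L/k(x)$ with probability $O(Lr^{-\gamma}N^\theta)$. Otherwise it stays in $\Lambda_N$ up to that time, and sees the killing rate $k(x)(1+O(r))$. Take $L$ large and $r$ small. Then, for large $N$ and all $\tau$,
\[
\|P^N_\tau f-e^{-\tau k}Q_\tau f\|_\infty\le C(r+e^{-L/2}+Lr^{-\gamma}N^\theta)\|f\|_\infty\le\tfrac12\|f\|_\infty .
\]
Iterate this splitting at the times $s/(2j^2)$, as in the proof of \eqref{smooth}, and apply \eqref{propag} to each piece. We obtain, for every initial law,
\begin{equation}\label{grad}
|\nabla\rho^N_s|\ls1/D+1/\ell,\qquad s\in[t/2,t].
\end{equation}

\smallskip\noindent\textbf{Third step: upper bounds.}
Define
\[
W'(x,y)=c_{xy}\min\Big(1,\frac{|x-y|}{D(x)\vee D(y)}\Big)^2,\qquad W''(x,y)=c_{xy}\min\Big(1,\frac{|x-y|}\ell\Big)^2,
\]
and $\vf'=\int_0^\infty\mc T_sW'ds$. We claim that
\begin{equation}\label{phiprime}
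\|\vf'\|_2\to0 .
\end{equation}
If $\gamma\le1$, then
\[
W'(x,y)\ls\Theta(D(x)\vee D(y))^{-1-\gamma}\ls N^\theta(k(x)+k(y))v_{1/2}(x)v_{1/2}(y).
\]
By \eqref{barrier} and item i) of Lemma \ref{LA}, $\vf'\ls N^\theta v_{1/2}\otimes v_{1/2}$. So $\|\vf'\|_2\ls N^\theta\log N$.

If $\gamma>1$, we use $W'1\ls N^\theta k$ and item ii) of Lemma \ref{LA}:
\[
\|\mc T_{2s}W'\|_2\ls\big(1+(N^\theta s)^{-1/\gamma}\big)\|\mc T_sW'\|_1\ls\big(1+(N^\theta s)^{-1/\gamma}\big)N^\theta\la k,P^N_s1\ra .
\]
For $s\le1$, take $f=\min(1,D/(Ns^{1/\gamma}))$. Then
\[
\la k,P^N_s1\ra=\la1,-\mc A_NP^N_s1\ra\le2\la f,-\mc A_Nf\ra+2s^{-1}\|1-f\|^2\ls s^{1/\gamma-1}.
\]
Also $\la k,P^N_s1\ra\ls N^{\gamma-1}$ and $\int_0^\infty\la k,P^N_s1\ra ds=1$. So $\|\vf'\|_2\ls N^{\theta(1-1/\gamma)}\log N$, and \eqref{phiprime} is proved.

In item ii) we have $\vf_0^N=0$ and $W^N_s\ls W'$ for all $s$. So $\vf^N_t\ls\vf'$, and \eqref{HS} concludes.

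In item i) with $\ell\ge1$, \eqref{grad} gives $W^N_s\ls W'+W''$ on $[t/2,t]$. Hence $\vf^N_t\ls\vf'+\vf''$, where
\[
\vf''=\mc T_{t/2}\vf^N_{t/2}+\int_0^{t/2}\mc T_sW''ds .
\]
The row sums of $\vf^N_{t/2}$ and $W''$ are bounded, and so are those of $\vf''$. The entries of $\vf''$ are $O(1/\ell)$. For the first term, and for the integral when $\gamma>1$, this follows from item ii) of Lemma \ref{LA} and $\max S^N_s\ls s^{-1/\gamma}/\ell$. For the integral when $\gamma\le1$, it follows from $\max W''\ls1/\ell$. Therefore $\|\vf''\|_2^2\ls N/\ell=N^{-\theta/\gamma}$, and \eqref{HS} gives the upper bound.

\smallskip\noindent\textbf{Final step: the lower bound.}
Start from the alternating configuration. In the middle half of $\Lambda_N$ we have $k\ls1$. There, $W^N_s(x,x+1)\gs\Theta$ for $s\le c/(1+\Theta)$. Cut this region into intervals $I$ of length $\lceil L(1+\ell)\rceil$. If $L$ is a large constant, two particles started in the middle third of $I$ stay in $I$ and survive up to time $t$ with probability bounded below. By Lemma \ref{LA} and the symmetry of $\mc T$,
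\[
\sum_{x,y\in I}\vf^N_t(x,y)\gs|I|\,\frac\Theta{1+\Theta}.
\]
Let $Z=|I|^{-1/2}\sum_{x\in I}(\eta_x-\rho^N_t(x))$. The entropy inequality with the test function $-\tau Z^2$ bounds the relative entropy of the marginal on $I$ from below by
\[
\tau\big(E_{\nu^N_t}Z^2-E_{\mu^N_t}Z^2\big)-\tfrac12\tau^2E_{\nu^N_t}Z^4.
\]
For the best $\tau$ this is at least $c\,\Theta^2/(1+\Theta)^2$. Relative entropy with respect to a product measure is superadditive. So
\[
H(\mu^N_t|\nu^N_t)\gs\frac N{1+\ell}\,\frac{\Theta^2}{(1+\Theta)^2}\asymp N^{\min(-\theta/\gamma,\,1+2\gamma+2\theta)}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{T3}}\label{s5}

By Lemma \ref{LA}, the correlation matrix of $\mu^N_{ss}$ is $\bar\vf^N=\int_0^\infty\mc T_s\bar W^Nds$, where $\bar W^N$ is the matrix $W^N$ of $\bar\rho^N$. If $\theta<0$, then $\bar\vf^N\ls\vf'$. Proposition \ref{PA} and \eqref{phiprime} give the result.

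Let $0\le\theta\le\theta_c$. Apply Theorem \ref{T1} with $\mu^N_0=\mu^N_{ss}$ and $g=\bar\rho$, along any subsequence satisfying \eqref{init}. By stationarity, $\vf_t$ does not depend on $t$. The generator of $P_t$ has compact resolvent and trivial kernel, so $\|P_t\|\to0$. Letting $t\to\infty$ in \eqref{phit} gives $\vf_t=\bar\vf$, whatever the subsequence. Finally, $\bar\vf\neq0$ exactly when $\bar\rho$ is not constant, that is, when $\alpha\ne\beta$.

Let $\theta>\theta_c$. By \eqref{surv} and Lemma \ref{Lsem},
\[
1-P^N_21\ge S^N_1(1-P^N_11)\gs\int_0^1\la k,P^N_s1\ra ds\gs\|k\|_1 .
\]
Hence $\int_0^\infty\|P^N_s1\|_\infty ds\ls1/\|k\|_1$. Since $\bar\rho$ is constant, \eqref{prof} and Lemma \ref{Lconv} give
\[
\tfrac12\|\bar W^N\|_1=\la\bar\rho^N-\bar\rho,-\mc L_N\bar\rho^N\ra\le\|\bar\rho^N-\bar\rho\|_\infty\|k\|_1=o(\|k\|_1).
\]
By item ii) of Lemma \ref{LA}, $\|\bar\vf^N\|_1\to0$. So \eqref{init} holds with $\Sigma=\chi(\bar\rho)$. The system is not rigid and $K_t=0$, so Theorem \ref{T1} concludes. \qed

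\section{Proofs of the static inequalities}\label{s6}

\subsection{Proof of Proposition \ref{PA}}
Let $\rho_x$ be the marginals of $\mu$, and set
\[
F(z)=E_\mu\prod_x\big(1+z_x(\eta_x-\rho_x)\big),\qquad w_x(\eta)=\frac{\eta_x-\rho_x}{\chi(\rho_x)} .
\]
Then $F$ is affine in each variable and $F(w(\eta))=\mu(\eta)/\nu(\eta)$. It is stable, because $\mu$ is SR and $z\mapsto(1+(1-\rho_x)z)/(1-\rho_xz)$ preserves the upper half-plane. Averaging over the flips replaces $\eta_x$ in the product by a variable with values in $\{\ve,1-\ve\}$. Hence $F>0$ on $\mc K_\ve$, where
\[
\mc K_r=\prod_x\Big[-\frac1{1-\rho_x}-r,\ \frac1{\rho_x}+r\Big].
\]
Put $u_i=\partial_i\log F$, $A_{ij}=-\partial_i\partial_j\log F$, $U=\sum u_i^2$ and $Q=\sum A_{ij}^2$. At the origin, $F=1$, $u=0$ and $A=\vf$.

\smallskip\noindent\textbf{First step: uniform bounds.}
Let $z$ be real with $F(z)\ne0$, and let $d$ have positive entries. By stability, $\tau\mapsto-u_i(z+\tau d)$ is a real rational function which maps the upper half-plane into its closure. So its derivative has the form
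\begin{equation}\label{pick}
\sum_jA_{ij}(z+\tau d)\,d_j=a_0+\sum_l\frac{a_l}{(\tau-\tau_l)^2},\qquad a_0,a_l\ge0,
\end{equation}
where the $\tau_l$ are real zeros of $F(z+\tau d)$. In particular $A_{ij}(z)\ge0$.

Let $\sigma=\|\vf1\|_\infty$. Take $z=0$ and let $d$ be the upper corner of $\mc K_\ve$. There is no pole in $[0,1]$. So, for fixed $c>0$, \eqref{pick} is bounded on $[0,1-c]$ by $c^{-2}$ times its value at $0$, which is $O(\sigma)$. The lower corner is treated in the same way. As $u_i$ is non-increasing in each variable, we get $|u_i|\ls\sigma$ on $\mc K_{3\ve/4}$.

Now take $z\in\mc K_{\ve/2}$ and $d=(1,\dots,1)$. The function \eqref{pick} is convex on $[-\ve/4,\ve/4]$, so its value at $0$ is at most its mean there. Therefore
\begin{equation}\label{unif}
|u_i|+\sum_jA_{ij}\le s:=C\sigma\qquad\text{on }\mc K_{\ve/2}.
\end{equation}
In particular $A$ has operator norm at most $s$ there.

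\smallskip\noindent\textbf{Second step: moving one coordinate.}
Let $y'$ be obtained from $y$ by adding $\zeta$ to the coordinate $l$. Then $F(y')=F(y)(1+\zeta u_l(y))$. Differentiate the logarithm in $y$, and put $\hat\zeta=\zeta/(1+\zeta u_l)$ and $A_{ijl}=\partial_lA_{ij}$:
\begin{equation}\label{update}
u_i(y')=u_i-\hat\zeta A_{il},\qquad A_{ij}(y')=A_{ij}+\hat\zeta A_{ijl}+\hat\zeta^2A_{il}A_{jl}.
\end{equation}
The right-hand sides are evaluated at $y$. We also have
\begin{equation}\label{own}
u_l(y')=(1+\zeta u_l)^{-1}u_l,\qquad A_{il}(y')=(1+\zeta u_l)^{-2}A_{il}.
\end{equation}
The quadratic polynomial in \eqref{update} is non-negative for all real $\hat\zeta$. Hence
\begin{equation}\label{disc}
A_{ijl}^2\le4A_{ij}A_{il}A_{jl}.
\end{equation}

\smallskip\noindent\textbf{Third step: item i).}
Here $s\ls1$ by \eqref{row}. So $1+\zeta u_l\asymp1$ whenever $y,y'\in\mc K_{\ve/2}$. Sample $\eta$ from $\nu$. Let $z^\tau$ be obtained from $w(\eta)$ by keeping each coordinate with probability $\tau$ and setting it to zero otherwise. For any function $G$,
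\[
\partial_\tau EG(z^\tau)=\sum_lE[G(y')-G(y)],
\]
where $y$ is $z^\tau$ with its coordinate $l$ set to zero, and $\zeta=w_l$. Note that $E[(1+\zeta u_l)\hat\zeta\mid y]=0$. Put $q_l=\sum_iA_{il}^2$. By \eqref{unif}, \eqref{update} and \eqref{disc}, the mean increment given $y$ is $O(Fu_l^2)$ for $G=F\log F$. It is $O(Fq_l)$ for $G=FU$ and for $G=FQ$. By \eqref{own}, these bounds may be evaluated at $z^\tau$ instead of $y$. Thus
\[
\partial_\tau E[FQ]\ls E[FQ],\qquad\partial_\tau E[FU]\ls E[FQ],\qquad\partial_\tau E[F\log F]\ls E[FU].
\]
At $\tau=1$ we have $E[F\log F]=H(\mu|\nu)$. Gronwall's lemma gives item i).

\smallskip\noindent\textbf{Fourth step: moments.}
Let $\lambda\in\mathbb R$. Let $z\in\mc K_{\ve/2}$ be random, with independent centred coordinates. We show that, if $\sigma$ is small enough depending on $\lambda$,
\begin{equation}\label{mom}
EF(z)^\lambda\le\exp\big(C(\lambda)\|\vf\|_2^2\big).
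\end{equation}
For $S\subset\Lambda_N$ put $\Phi_S=a\sum_{i\in S}u_i^2+b\sum_{i,j\in S}A_{ij}^2$, with constants $a,b$ chosen below. We prove by induction on $|S|$ that
\[
EF(y+z\mathbf 1_S)^\lambda\le F(y)^\lambda e^{\Phi_S(y)}
\]
for every $y\in\mc K_{\ve/2}$ vanishing on $S$. The case $S=\Lambda_N$ is \eqref{mom}. For the induction step it suffices to find $l\in S$ such that, with $\zeta=z_l$,
\[
Ee^{X_l}\le1,\qquad X_l=\lambda\log(1+\zeta u_l)+\Phi_{S\setminus\{l\}}(y')-\Phi_S(y).
\]
Let all indices run over $S$. Put $q_l=\sum_iA_{il}^2$, $v_l=\sum_iA_{il}u_i$ and $v'_l=\sum_{i,j}A_{ij}A_{ijl}$. For small $s$, \eqref{unif}--\eqref{disc} give
\[
X_l\le\lambda\zeta u_l+C|\lambda|u_l^2+2\hat\zeta(bv'_l-av_l)+C(a+bs)q_l-\tfrac12(au_l^2+bq_l).
\]
The last term comes from removing the index $l$. Since $|\hat\zeta-\zeta|\ls|u_l|$, Hoeffding's lemma yields
\[
\log Ee^{X_l}\le C_2\big[(1+\lambda^2)u_l^2+a^2v_l^2+b^2(v'_l)^2+(a+bs)q_l\big]-\tfrac12(au_l^2+bq_l).
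\]
We have $\sum v_l^2\le s^2\sum u_l^2$. By \eqref{disc} and the Cauchy--Schwarz inequality,
\[
(v'_l)^2\le4\Big(\sum_{i,j}A_{ij}^2A_{il}\Big)\Big(\sum_{i,j}A_{ij}A_{jl}\Big)\le4s^2\sum_iq_iA_{il},
\]
so $\sum(v'_l)^2\le4s^3\sum q_l$. Choose $a=4C_2(1+\lambda^2)$ and $b=4C_2a$, and then $s$ small. Then $\sum_l\log Ee^{X_l}\le0$, so a suitable $l$ exists.

\smallskip\noindent\textbf{Final step: items ii) and iii).}
Given $\eta$, let $\eta'$ be obtained by resampling each coordinate from $\nu$ with probability $r=\ve^2/2$. Put $z=w(\eta')/(1-r)\in\mc K_{\ve/2}$. Given $\eta$, the $z_x$ are independent, with means $w_x(\eta)$ and variances $s_x\asymp1$.

If $\eta$ has law $\nu$, the pair $(\eta,\eta')$ is exchangeable. So the probability that $|\eta|=j$, given $\eta'$, is $O(N^{-1/2})$. For $G\ge0$ this gives
\begin{equation}\label{slice}
E_\nu\big[E[G(z)|\eta];|\eta|=j\big]\ls N^{-1/2}EG(z).
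\end{equation}
Item iii) follows from \eqref{slice} and Jensen's inequality, because the quadratic form is affine in each $w_x$.

For item ii), put $\Psi=\frac12\log E[F(z)^2|\eta]$ and $\Xi=\max(\Psi,-\psi)$. Since $E[F(z)|\eta]=e^\psi$, Jensen's inequality gives $|\psi|\le\Xi$ and
\[
e^{\lambda\Xi}\le E[F(z)^\lambda+F(z)^{-\lambda}|\eta].
\]
So \eqref{mom} and \eqref{slice} give the exponential bound, if $\sigma_\lambda$ is small.

Evaluate $u,A,U,Q$ at $w=w(\eta)$. For $\tau\le1$ and small $s$, Taylor's formula and the Cauchy--Schwarz inequality give
\[
e^{\psi+\tau U-s\tau^2U}\le F(w+\tau u)=E\Big[F(z)\prod_x\Big(1+\tau u_x\frac{z_x-w_x}{s_x}\Big)\Big|\,\eta\Big]\le e^{\Psi+C\tau^2U}.
\]
A small fixed $\tau$ yields $U\ls\Psi-\psi\le2\Xi$. Expand $F(z)$ in the orthogonal products of the variables $z_x-w_x$ and keep the terms of degree two. This gives $\sum_{x\ne y}(u_xu_y-A_{xy})^2\ls e^{2(\Psi-\psi)}$. Since $A_{xx}=u_x^2$, we get $Q\ls e^{4\Xi}$. Also $Q\le N$ by \eqref{unif}. Hence
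\[
Q/N\ls\min\big(1,(1+\Xi)/\log N\big).
\]
Finally, an exchange alters two coordinates of $w$ by bounded amounts, so $|\nabla_{xy}\psi|\ls|u_x|+|u_y|+A_{xy}$. The sum in item ii) is therefore $O(U+MQ/N)$. \qed

\subsection{Proof of Lemma \ref{LB}}
We use the theorem of Helton and Vinnikov, in the form given in \cite{LPR}. Let $\mc P(t,r,s)$ be a real homogeneous polynomial of degree $n$, with $\mc P(1,0,0)=1$, which has only real roots in $t$ for all real $r,s$. Then $\mc P=\det(tI+rA+sB)$ for some real symmetric $n\times n$ matrices $A,B$.

Write $h_x=e^{i\vt_x}-1=a_x+ib_x$. By (R4), the theorem applies to the homogenized generating polynomial, and gives
\[
E_\mu\prod_x\big(1+(ra_x+sb_x)\eta_x\big)=\det(I+rA+sB).
\]
Compare the logarithms to second order. With $v=ra+sb$,
\[
\tr(rA+sB)=\sum\rho_xv_x,\qquad\tr(rA+sB)^2=\sum\rho_xv_x^2-\sum_{x,y}v_xv_y\Cov(\eta_x,\eta_y).
\]
Let $R=A+iB$, so that $E_\mu e^{iX}=\det(I+R)$. Since $2a_x+a_x^2+b_x^2=0$,
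\[
\tr(I+R)^*(I+R)=n-\Var_\mu\sum h_x\eta_x .
\]
The first claim follows from $\det C\le e^{\tr C-n}$, valid for positive semidefinite $C$.

The polynomial $\det(I+rA)$ is positive for $|r|<1/\max|a_x|$, and similarly for $B$. So $R$ has operator norm at most $2\max|\vt_x|$. Also $\tr R^*R\le\sum\vt_x^2$. Thus
\[
\log\det(I+R)=\tr R-\tfrac12\tr R^2+O\Big(\max|\vt_x|\sum\vt_x^2\Big).
\]
Insert the trace formulas, expand $h_x$ in $\vt_x$ and use \eqref{row}. This gives the second claim. \qed

\subsection{Proof of Lemma \ref{LC}}
Given $Y$, the measure $\nu$ is a product over the blocks. By the chain rule and the tensorization of entropy, it suffices to treat one block $B$ and the measure $\pi$ obtained by conditioning $\nu$ to have $r$ particles in $B$. By the symmetry between particles and holes we may assume $1\le r\le|B|/2$.

Consider the chain which removes a uniformly chosen particle and puts it back on a vacant site, chosen with probability proportional to the $\pi$-weight of the result. It is reversible. Its transition probabilities between distinct states are $O(1/(r|B|))$. The measure $\pi$ is homogeneous and SR, hence strongly log-concave. For such measures, Theorem 1 of \cite{CGM} states that $H(f\pi|\pi)\le r\,\mc E(f,\log f)$ for every density $f$, where $\mc E$ is the Dirichlet form of the chain. We conclude with the inequality $(a-b)\log(a/b)\le(a+b)\,\omega(\log(a/b))$. \qed

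\appendix
\section{Computations involving the generator}

Let $\mc T_t=e^{t\mc A^{(2)}}$ be the symmetric semigroup of two labelled particles at distinct sites, moved by the exchanges and killed at rate $k(x)+k(y)$. Write $\max a$ for the largest entry of a matrix $a$.

\begin{lem}\label{LA}
The following statements hold for every $\theta$.
\begin{enumerate}[i)]
\item We have $\vf^N_t=\mc T_{t-s}\vf^N_s+\int_s^t\mc T_{t-r}W^N_r\,dr$, and
\[
\mc A^{(2)}(G\otimes G)(x,y)=(\mc A_NG\otimes G+G\otimes\mc A_NG)(x,y)-c_{xy}(G(x)-G(y))^2 .
\]
\item The entries of $\mc T_t$ are at most $4(\max S^N_t)^2$. If $a\ge0$ is symmetric, then $(\mc T_ta)1\le P^N_t(a1)$ and $\max\mc T_ta\le4\|a1\|_\infty\max S^N_t$.
\item Let $G_s=P^N_{t-s}G$ and $v(s)=n^{-1}\Var_{\mu^N_s}\sum G_s(x)\eta_x$. Then $0\le v'(s)\le\frac12\partial_s\|G_s\|^2$. If $\mu^N_s$ is SR with marginals in $[2\ve,1-2\ve]$, then also $v'(s)\gs\partial_s\|G_s\|^2$.
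\item If $\mu_t$ and $\mu'_t$ are two evolutions with full support, then
\[
-\partial_tH(\mu_t|\mu'_t)\gs\sum_{x,y}c_{xy}E_{\mu_t}\omega\big(\nabla_{xy}\log(\mu_t/\mu'_t)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) The second identity records that the jumps of one particle onto the other are suppressed. Apply it to $\rho^N_t\otimes\rho^N_t$ and subtract the equation for $E[\eta_x\eta_y]$. This gives $\partial_t\vf^N_t=\mc A^{(2)}\vf^N_t+W^N_t$.

ii) Apply (R2) to the process without reservoirs started from particles at $x$ and $y$:
\[
\mc T_t((x,y),(x',y'))\le\big(S^N_t(x,x')+S^N_t(y,x')\big)\big(S^N_t(x,y')+S^N_t(y,y')\big).
\]
This gives both bounds on the entries. For the row sums, ignore the killing of the second particle and use that the exchanges act by a permutation of $\Lambda_N$.

iii) The process $\sum G_s(x)(\eta_x(s)-\rho^N_s(x))$ is a martingale. Hence
\[
nv'(s)=\sum_{x<y}c_{xy}(G_s(x)-G_s(y))^2E(\eta_x-\eta_y)^2+\sum_xG_s(x)^2E\big[k^-(x)|\eta_x-\alpha|+k^+(x)|\eta_x-\beta|\big].
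\]
Compare this with $\la G_s,-\mc A_NG_s\ra=\frac12\partial_s\|G_s\|^2$. For the lower bound, (R2) gives $E(\eta_x-\eta_y)^2\ge4\ve^2$.

iv) Let $q(\eta,\eta')$ be the jump rates, and let $\Delta$ be the increment of $\log(\mu_t/\mu'_t)$ from $\eta$ to $\eta'$. Then
\[
-\partial_tH(\mu_t|\mu_t')=\sum_{\eta,\eta'}\mu_t(\eta)q(\eta,\eta')(e^\Delta-1-\Delta),
\]
and $e^\Delta-1-\Delta\gs\omega(\Delta)$.
\end{proof}

\end{document}
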